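\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\title{Short proofs of the Wu--Zhu theorems on central coefficients\\ of self-reciprocal irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Zhu determined which elements of a finite field of odd order occur as the central coefficient of a monic self-reciprocal irreducible polynomial of degree $2n$. We give a short elementary proof of the full classification. One argument, based on base-$q$ digits and a Vandermonde determinant, covers all $n\ge3$ and all odd $q$. It needs no character-sum estimates, tables or explicit irreducible polynomials. We also deduce their distribution theorem, with an absolute constant in the error term, from one application of Weil's bound.
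\end{abstract}

\section{Introduction}

Throughout, $q$ is an odd prime power and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$. For $a\in\F_q$, let $N_q(n,a)$ be the number of monic irreducible $F\in\F_q[X]$ of degree $2n$ such that $F(X)=X^{2n}F(1/X)$ and the coefficient of $X^n$ is $a$.

\begin{theorem}[Wu and Zhu {\cite[Theorem 1.1]{WZ}}]\label{thm:exist}
We have $N_q(n,a)=0$ in exactly the following cases:
\begin{enumerate}
\item $n=1$ and $\eta(a^2-4)\ne-1$;
\item $n=2$, and either $q\equiv1\pmod4$ and $a\in\{2,-2\}$, or $q\equiv3\pmod4$ and $a\in\{2,6\}$;
\item $(q,n,a)=(3,3,0)$ or $(3,4,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dist}
For all odd $q$, all $n\ge4$ and all $a\in\F_q$,
\begin{equation}\label{eq:main}
 \left|N_q(n,a)-\frac{q^{n-1}}{2n}\right|
 \le\frac{n+4}{2n}\,q^{(n+\lfloor n/2\rfloor)/2}\le q^{3n/4}.
\end{equation}
In particular, $N_q(n,a)=(1+o(1))\,q^{n-1}/(2n)$ as $q^n\to\infty$, uniformly in $q$, $n\ge5$ and $a$. Moreover $N_q(n,a)>q^{n-1}/(8n)$ for $n\ge16$.
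\end{theorem}

\paragraph{Previous work.}
Garefalakis and Kapetanakis \cite{GK12,GK15} solved the existence problem for the coefficient of $X^k$ with $k\le n/2$, and Gao \cite{Gao} gave criteria for further noncentral positions. Wu and Zhu \cite{WZ} settled the central position. Their distribution theorem \cite[Theorem 1.2]{WZ} consists of the uniform asymptotic formula above, the error term $O_q(q^{3n/4})$, and the lower bounds $q^{n-1}/(20n)$ for $n\ge16$ and $q^{n-1}/(10n)$ for $n\ge17$. Theorem~\ref{thm:dist} contains all of these statements.

To our knowledge, \cite{WZ} is the only earlier proof. It treats $n=2,3,4,5,6$ by separate arguments. It uses Weil's bounds for curves, Hayes's exponential-sum estimate, Vaughan's identity with several bilinear estimates, Artin--Schreier constructions, and tables of numerical bounds and explicit polynomials.

\paragraph{What is new.}
The statement of Theorem~\ref{thm:exist} is not new, and Theorem~\ref{thm:dist} is a modest sharpening. The contribution is the two proofs, which are independent of each other and use no result of \cite{WZ}.

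For existence we prove a general result, Theorem~\ref{thm:linear}: a nondegenerate linear equation in the coefficients of a polynomial of degree $n\ge3$ always has an irreducible solution whose roots are nonsquares in $\F_{q^n}$. Checking nondegeneracy for the central coefficient takes a few lines. The case $n=2$ follows from the pigeonhole principle. For the distribution we observe that, after the degree is halved, the central coefficient depends only on a residue class modulo one Dickson polynomial.

\paragraph{Sources of ideas.}
Expanding an indicator $1-L^{q-1}$ and using the digit symmetry of its coefficients comes from the proof of the Hansen--Mullen conjecture by Tuxanidy and Wang \cite{TW}; see also \cite{TW2} for sums of coefficients. We replace their analysis of least periods by the Vandermonde argument behind the BCH bound of coding theory, and we add the nonsquare condition. The substitutions of Section~\ref{sec:reduce} are classical and also appear in \cite{WZ}, as does the orthogonality of Dickson polynomials. Section~\ref{sec:dist} uses Dirichlet characters in the manner of \cite{Wan,GK12}, with a modulus of about half the degree as in \cite{Hayes}.

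\section{Reduction to a linear equation}\label{sec:reduce}

Put $K=\F_{q^n}$, with norm $\Nm$ and trace $\Tr$ to $\F_q$. The degree of an element of $K$ means its degree over $\F_q$. An element is a nonsquare in $K$ if and only if its norm is a nonsquare in $\F_q$.

For $G\in\F_q[Y]$, let $\lambda(G)$ be the constant term of the Laurent polynomial $G(X+X^{-1})$, and let $\chi(G)=\eta(G(2)G(-2))$. The linear form $\lambda$ vanishes on odd powers of $Y$, and
\[
 \lambda(1)=1,\qquad\lambda(Y^2)=2,\qquad\lambda(Y^4)=6 .
\]

\begin{lemma}[cf.\ Meyn \cite{Meyn}]\label{lem:half}
$N_q(n,a)$ is the number of monic irreducible $G$ of degree $n$ with $\lambda(G)=a$ and $\chi(G)=-1$.
\end{lemma}

\begin{proof}
The polynomials $X^n(X+X^{-1})^j$, $0\le j\le n$, form a basis of the space of polynomials with $F(X)=X^{2n}F(1/X)$. So each monic self-reciprocal $F$ of degree $2n$ equals $X^nG(X+X^{-1})$ for a unique monic $G$ of degree $n$, and its central coefficient is $\lambda(G)$. If $G$ is reducible, so is $F$. If $G$ is irreducible with root $\beta\in K$, a root $\alpha$ of $X^2-\beta X+1$ is a root of $F$, and $\F_q(\alpha)\supseteq K$. Thus $F$ is irreducible exactly when $\beta^2-4$ is a nonsquare in $K$. Finally, $\Nm(\beta^2-4)=G(2)G(-2)$.
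\end{proof}

Let $e_j$ be the $j$th elementary symmetric polynomial in $n$ variables, with $e_0=1$. For $\gamma\in K$ write $e_j(\gamma)=e_j(\gamma,\gamma^q,\dots,\gamma^{q^{n-1}})\in\F_q$. With $[Y^n]G$ denoting the coefficient of $Y^n$, put
\[
 \ell(G)=\lambda(G)-a\,[Y^n]G,\qquad B_j=(2-Y)^j(2+Y)^{n-j}\quad(0\le j\le n).
\]

\begin{lemma}\label{lem:cayley}
$N_q(n,a)>0$ if and only if some nonsquare $\gamma\in K$ of degree $n$ satisfies
\begin{equation}\label{eq:linear}
 \sum_{j=0}^n\ell(B_j)\,e_j(\gamma)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The map $\beta\mapsto\gamma=(\beta+2)/(\beta-2)$ is a degree-preserving bijection from $K\setminus\{2\}$ to $K\setminus\{1\}$. Since $\beta^2-4=\gamma(\beta-2)^2$, it matches the $\beta$ for which $\beta^2-4$ is a nonsquare with the nonsquares $\gamma$. Suppose $\beta$ has degree $n$ and minimal polynomial $G$. Multiplying the $n$ conjugates of the identity
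\[
 (2+Y)+\gamma(2-Y)=(1-\gamma)(Y-\beta)
\]
gives $\sum_je_j(\gamma)B_j=\Nm(1-\gamma)\,G$. So the left side of \eqref{eq:linear} is $\Nm(1-\gamma)(\lambda(G)-a)$. Now apply Lemma~\ref{lem:half}.
\end{proof}

\section{Linear equations with no nonsquare solution}

\begin{theorem}\label{thm:linear}
Let $n\ge3$ and $c_0,\dots,c_n\in\F_q$, with $c_1,\dots,c_{n-1}$ not all zero. Suppose that $L(\gamma)=\sum_{j=0}^nc_je_j(\gamma)$ vanishes at no nonsquare $\gamma\in K$ of degree $n$. Then $c_1,\dots,c_{n-1}$ are all nonzero, and there is $r\in\F_q^\times$ such that
\[
 c_{j-1}=rc_j\qquad(2\le j\le n-1).
\]
If $q\ge5$, this relation holds for $1\le j\le n$.
\end{theorem}

For $q\ge5$ the conclusion says that $L(\gamma)=c_n\Nm(\gamma+r)$, which visibly has no zero of degree~$n$.

\begin{proof}
Let $Z$ be the set of all nonsquares $\gamma\in K$, of any degree, with $L(\gamma)=0$. Put
\[
 \sigma(k)=\sum_{\gamma\in Z}\gamma^{-k},\qquad h=\frac{q-1}2,\qquad H=\frac{q^n-1}2 .
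\]
We write integers $0\le k\le q^n-1$ with $n$ digits in base $q$, as $k=\sum_{i=0}^{n-1}k_iq^i$. Every digit of $H$ equals $h$.

\medskip\noindent\emph{Step 1: a formula for $\sigma$.}
The symmetric polynomial
\[
 P(x_0,\dots,x_{n-1})=\sum_{j=0}^nc_je_j(x_0,\dots,x_{n-1})
\]
has degree at most one in each variable, so $P^{q-1}$ has degree at most $q-1$ in each variable. Let $A(k)$ be the coefficient of $x_0^{k_0}\cdots x_{n-1}^{k_{n-1}}$ in $P^{q-1}$. By symmetry,
\begin{equation}\label{eq:sym}
 A(k)\text{ is unchanged when the digits of $k$ are permuted.}
\end{equation}
Substituting $x_i=\gamma^{q^i}$ gives $L(\gamma)^{q-1}=\sum_{d=0}^{q^n-1}A(d)\gamma^d$.

On $K^\times$, the function $(1-L(\gamma)^{q-1})(1-\gamma^{-H})$ equals $2$ on $Z$ and $0$ elsewhere. Multiply it by $\gamma^{-k}$ and sum over $K^\times$. The sum of $\gamma^d$ over $K^\times$ is $-1$ if $q^n-1$ divides $d$, and $0$ otherwise. Hence
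\begin{equation}\label{eq:sigma}
 2\sigma(k)=A(k)-A(k+H)\qquad(0<k<H).
\end{equation}

\medskip\noindent\emph{Step 2: $Z\subseteq\F_q$.}
Put $u=q^{n-1}$, $v=q^{n-2}$ and $R=(v-1)/2$, so that $H=hu+hv+R$. Let $0\le k\le R$. The integers $u+k$ and $v+k$ lie strictly between $0$ and $H$, and they differ by an exchange of the two top digits. Since $R+k<v$ and $h+1<q$, the integers
\[
 u+k+H=(h+1)u+hv+(R+k),\qquad v+k+H=hu+(h+1)v+(R+k)
\]
also differ by an exchange of the two top digits. By \eqref{eq:sym} and \eqref{eq:sigma}, $\sigma(u+k)=\sigma(v+k)$. Now $\gamma^u=\gamma^v$ if and only if $\gamma\in\F_q$. Therefore
\begin{equation}\label{eq:vdm}
 \sum_{\gamma\in Z\setminus\F_q}(\gamma^{-u}-\gamma^{-v})\,\gamma^{-k}=0\qquad(0\le k\le R),
\end{equation}
and all the weights $\gamma^{-u}-\gamma^{-v}$ in this sum are nonzero.

By hypothesis, each $\gamma\in Z\setminus\F_q$ has degree $d$ with $2\le d<n$. It is one of the $(q^d-1)/2$ nonsquares of $\F_{q^d}$. Also $n/d$ is odd, since otherwise $\gamma$ would be a square in $K$. Thus $d\le n-2d\le n-4$, and
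\[
 |Z\setminus\F_q|\le\frac12\sum_{2\le d\le n-4}q^d\le R .
\]
So the Vandermonde vectors $(\gamma^{-k})_{0\le k\le R}$, for $\gamma\in Z\setminus\F_q$, are linearly independent. By \eqref{eq:vdm}, $Z\setminus\F_q$ is empty.

\medskip\noindent\emph{Step 3: the exponents $q^j-1$ and $q^j-2$.}
Fix $t\in\{1,2\}$. Let $j$ range over $1,\dots,n-1$, omitting $j=1$ if $(q,t)=(3,2)$. Since $Z\subseteq\F_q$, the sum $\sigma(q^j-t)$ does not depend on $j$.

Subtracting $t$ from $H$ changes only the digit in position $0$, unless $(q,t)=(3,2)$, when it changes only positions $0$ and $1$. So for every $j$ in our range, adding $q^j$ to $H-t$ replaces one digit $h$ by $h+1$. By \eqref{eq:sym}, $A(q^j-t+H)$ does not depend on $j$. By \eqref{eq:sigma}, neither does $A(q^j-t)$.

The digits of $q^j-t$, from the bottom, are $q-t$, then $j-1$ digits $q-1$, then zeros. To extract this coefficient from $P^{q-1}$, set $x_j=\dots=x_{n-1}=0$. Taking the coefficient of $x_i^{q-1}$ amounts to replacing $P$ by its coefficient of $x_i$. Doing so for $i=1,\dots,j-1$ leaves $(c_{j-1}+c_jx_0)^{q-1}$. Hence
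\[
 A(q^j-1)=c_j^{\,q-1},\qquad A(q^j-2)=-c_{j-1}c_j^{\,q-2}.
\]
The case $t=1$ shows that $c_1,\dots,c_{n-1}$ are all nonzero, because one of them is. The case $t=2$ then shows that $c_{j-1}/c_j$ is a nonzero constant $r$ for $2\le j\le n-1$, and also for $j=1$ if $q\ge5$.

It remains to treat $j=n$ when $q\ge5$. We have just shown that $c_0/c_1=c_1/c_2$. The reversed sequence $c_n,\dots,c_0$ satisfies the same hypotheses, since $\sum_jc_{n-j}e_j(\gamma)=\Nm(\gamma)L(1/\gamma)$. Therefore $c_n/c_{n-1}=c_{n-1}/c_{n-2}=1/r$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

The case $n=1$ is the discriminant test for $X^2+aX+1$.

\subsection*{The case $n\ge3$}

Suppose $N_q(n,a)=0$, and put $c_j=\ell(B_j)$. We use the fact that the products $(2-Y)^i(2+Y)^{d-i}$, $0\le i\le d$, span the polynomials of degree at most $d$. In particular, $4-Y^2$ lies in the span of $B_1,\dots,B_{n-1}$. Since $\ell(4-Y^2)=2$, the values $c_1,\dots,c_{n-1}$ are not all zero. By Lemma~\ref{lem:cayley}, Theorem~\ref{thm:linear} applies. With $r$ as in that theorem, put
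\[
 M=(2+Y)-r(2-Y)=m_1Y+m_0 .
\]
Then $M\ne0$, because $M(2)=4$. The relation $c_{j-1}=rc_j$ says that $\ell$ vanishes on
\[
 B_{j-1}-rB_j=M\,(2-Y)^{j-1}(2+Y)^{n-j}.
\]

If $q\ge5$, it follows that $\ell(Mg)=0$ whenever $\deg g\le n-1$. But $\ell(M)=m_0$ and $\ell(MY)=2m_1$, so $M=0$, a contradiction.

If $q=3$ and $n\ge4$, it follows that $\ell((4-Y^2)Mg)=0$ whenever $\deg g\le n-3$. Taking $g=1$ gives $2m_0=0$. Taking $g=Y$ gives $2m_1=0$ if $n\ge5$, and $(2+a)m_1=0$ if $n=4$. Since $M\ne0$, we must have $n=4$ and $a=1$.

If $q=3$ and $n=3$, then $c_1=4+a$ and $c_2=4-a$ are both nonzero, so $a=0$.

These two cases really are exceptions, by the following argument from \cite{WZ}. Let $G=\sum g_iY^i\in\F_3[Y]$ have degree at most $4$ and $\chi(G)=-1$. Then $G(1)=-G(-1)$, so $g_0+g_2+g_4=0$ and $\lambda(G)=g_0+2g_2=g_4-g_0$. If $G$ is a cubic with $\lambda(G)=0$, or a monic quartic with $\lambda(G)=1$, then $g_0=0$ and $G$ is reducible.

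\subsection*{The case $n=2$}

Every nonsquare of $\F_{q^2}$ has degree $2$. So by Lemma~\ref{lem:cayley}, $N_q(2,a)>0$ if and only if
\[
 (6-a)(1+\Nm\gamma)+(2+a)\Tr\gamma=0
\]
has a nonsquare solution $\gamma\in\F_{q^2}$.
\begin{itemize}
\item If $a=2$, the equation is $\Nm(\gamma+1)=0$. Its only solution is $-1$, a square in $\F_{q^2}$.
\item If $a=-2$, it is $\Nm\gamma=-1$. Its $q+1$ solutions are nonsquares exactly when $q\equiv3\pmod4$.
\item If $a=6$, its nonzero solutions are the $q+1$ roots of $\gamma^{q-1}=-1$. They satisfy $\gamma^{(q^2-1)/2}=(-1)^{(q+1)/2}$, so they are nonsquares exactly when $q\equiv1\pmod4$.
\end{itemize}
For any other $a$, put $b=(2+a)/(6-a)$, so that $b\notin\{0,1,-1\}$. The equation becomes $\Nm(\gamma+b)=b^2-1$. It has $q+1$ solutions, all nonzero. The norm of a solution determines its trace, so at most two solutions have the same norm. Thus at least $(q+1)/2$ nonzero norms occur. As $\F_q$ has only $(q-1)/2$ nonzero squares, some solution is a nonsquare. \qed

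\section{Proof of Theorem \ref{thm:dist}}\label{sec:dist}

For monic $f\in\F_q[Y]$, let $\Lambda(f)=\deg \pi$ if $f$ is a positive power of a monic irreducible $\pi$, and let $\Lambda(f)=0$ otherwise. Sums over $f$ below run over the monic polynomials of degree $n$. Recall that $\sum_f\Lambda(f)=q^n$. For a Dirichlet character $\omega$ of $\F_q[Y]$, put $\Psi(\omega)=\sum_f\Lambda(f)\omega(f)$.

We use Weil's theorem in the following standard form (see \cite[Chapter 4]{Rosen} or \cite[Section 2]{Wan}). If $\omega$ is a nonprincipal Dirichlet character modulo a polynomial of degree $d$, then
\begin{equation}\label{eq:weil}
 |\Psi(\omega)|\le(d-1)q^{n/2}.
\end{equation}
Put $m=\lfloor n/2\rfloor+1$ and $T=q^{(n+m-1)/2}$. Since $n\ge4$, we have $3\le m<n\le2m-1$.

\medskip\noindent\emph{Step 1: $\lambda(f)=a$ is a congruence condition.}
Define the Dickson polynomials by $D_j(X+X^{-1})=X^j+X^{-j}$ for $j\ge0$. Taking constant terms gives
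\begin{equation}\label{eq:orth}
 \lambda(D_jg)=2\,[Y^j]g\qquad(\deg g\le j).
\end{equation}
Let $Q=D_m$. Then $\lambda(Qg)=0$ for $\deg g<m$. So on polynomials of degree at most $2m-1$, the value of $\lambda$ depends only on the residue modulo $Q$.

Represent residues by polynomials of degree less than $m$. Let $\varphi$ be the number of invertible residues, and let $E$ be the set of those with $\lambda=a$. Then
\begin{equation}\label{eq:E}
 |E|\le q^{m-1},\qquad \varphi\ge(q-1)^m\ge q^{m/2},\qquad \bigl||E|-\varphi/q\bigr|\le1 .
\end{equation}
The first bound is clear, and the second follows from $\varphi=q^m\prod_{\pi\mid Q}(1-q^{-\deg\pi})$. For the third, M\"obius inversion over the monic divisors of $Q$ gives
\[
 |E|-\frac\varphi q=\sum_{g\mid Q}\mu(g)\sum_{\substack{\deg w<m\\ g\mid w}}\Bigl(\one_{\lambda(w)=a}-\frac1q\Bigr).
\]
The inner sum runs over a vector space. If $g\ne Q$, this space contains the residue of $gD_{\deg g}$, where $\lambda=2$ by \eqref{eq:orth}. So $\lambda$ takes each value equally often on it, and the inner sum is zero. For $g=Q$ only $w=0$ occurs, which contributes at most $1$ in absolute value.

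\medskip\noindent\emph{Step 2: counting.}
Put
\[
 W=\sum_f\Lambda(f)(1-\chi(f))\,\one_E(f\bmod Q).
\]
Irreducibles of degree $n$ are coprime to $Q$, so by Lemma~\ref{lem:half} and Step 1 they contribute exactly $2nN_q(n,a)$. Proper prime powers contribute at most $2\sum_{1\le d\le n/2}q^d\le3q^{n/2}\le T$. Thus
\begin{equation}\label{eq:a}
 |W-2nN_q(n,a)|\le T .
\end{equation}

Expand $\one_E=\sum_\omega b_\omega\omega$ in the $\varphi$ Dirichlet characters modulo $Q$. The principal character $\omega_0$ has coefficient $|E|/\varphi$. Parseval's identity gives $\sum|b_\omega|^2=|E|/\varphi$, so by Cauchy--Schwarz,
\[
 \sum_\omega|b_\omega|\le|E|^{1/2}\le q^{(m-1)/2}.
\]
The function $\chi$ is a nonprincipal character modulo $Y^2-4$. This modulus is coprime to $Q$, because $Q(\pm2)=2(\pm1)^m$. Hence every $\omega\chi$ is nonprincipal modulo $(Y^2-4)Q$, and \eqref{eq:weil} gives $|\Psi(\omega\chi)|\le(m+1)q^{n/2}$. It also gives $|\Psi(\omega)|\le(m-1)q^{n/2}$ for $\omega\ne\omega_0$. The sum $\Psi(\omega_0)$ omits only powers of prime factors of $Q$, so $|\Psi(\omega_0)-q^n|\le m\le(m-1)q^{n/2}$. Since $W=\sum_\omega b_\omega(\Psi(\omega)-\Psi(\omega\chi))$, we obtain
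\begin{equation}\label{eq:b}
 \bigl|W-q^n|E|/\varphi\bigr|\le2mq^{n/2}\sum_\omega|b_\omega|\le2mT .
\end{equation}
Finally, \eqref{eq:E} and $n\le2m-1$ give
\begin{equation}\label{eq:c}
 \bigl|q^n|E|/\varphi-q^{n-1}\bigr|\le q^{n-m/2}\le T .
\end{equation}
Adding \eqref{eq:a}--\eqref{eq:c} yields $|2nN_q(n,a)-q^{n-1}|\le(2m+2)T\le(n+4)T$. This proves \eqref{eq:main}.

\medskip\noindent\emph{Step 3: consequences.}
Put $k=\lceil n/2\rceil$. By \eqref{eq:main},
\[
 \left|\frac{2nN_q(n,a)}{q^{n-1}}-1\right|\le\delta:=(n+4)\,q^{1-k/2}.
\]
If $n\ge5$, then $k\ge3$ and $1-k/2\le-k/6\le-n/12$. Hence $\delta\le(4+\log_3q^n)(q^n)^{-1/12}$, which tends to $0$ as $q^n\to\infty$.

If $n\ge16$, then $k\ge8$ and $\delta\le(2k+4)3^{1-k/2}$. The last expression decreases in $k$ and equals $20/27$ at $k=8$. So $N_q(n,a)\ge7q^{n-1}/(54n)>q^{n-1}/(8n)$. \qed

\end{document}
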